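\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\HH{\mathbb{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\PSL{\mathrm{PSL}(2,\mathbb{Z})}
\def\Im{\mathrm{Im}}
\def\Re{\mathrm{Re}}
\def\val{\mathrm{val}}
\def\eps{\varepsilon}

\begin{document}
\title[Extremal geodesics for cycle integrals]{Extremal geodesics for cycle integrals of modular forms and modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

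\begin{abstract}
We study the geodesics on a hyperbolic surface of finite area that maximize the normalized cycle integral of a modular form, when the maximum is not approached in a cusp. For holomorphic cusp forms of any even weight at least $4$ we prove that two such geodesics never cross at a small angle. For Maass cusp forms we prove that they are never at a small positive distance. For subgroups of the modular group it follows that the extremal continued fractions have linear complexity, like the limits of Markov irrationalities, and that there are only finitely many ergodic extremal measures. For non-constant weakly holomorphic modular functions we prove that the extremal geodesics have zero entropy. This applies to the imaginary part of Kaneko's $\val$ function and, with no positivity condition, to the Lyapunov exponent of Bengoechea, Herrero and Imamo\=glu.
\end{abstract}

\maketitle

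\section{Introduction}

In \cite{Kan09}, Kaneko attached to each real quadratic irrationality $w$ the average $\val(w)$ of the $j$ function over the closed geodesic $C_w$. He asked for its extreme values and for their relation to the continued fraction of $w$. Bengoechea, Herrero and Imamo\=glu \cite{BHI25a} divided the cycle integral of a modular function $f$ by a word length instead of the hyperbolic length, and obtained a Lyapunov exponent $\Lambda_f$ on $\mathbb{P}^1(\R)$. With $\phi$ the golden ratio, the following is known:
\begin{itemize}[leftmargin=*]
\item If $f(e^{it})\geq 0$ for $t\in[\pi/3,2\pi/3]$, then $\Lambda_f$ is largest at $\phi$ and is convex along the Markov tree \cite{BHI25a}.
\item For all $w$ we have $\val(\phi)\leq \Re(\val(w))\leq 744$ \cite{BI20,BHI25b}, while the typical value is $720$ \cite{Mat26}.
\end{itemize}
The proofs that $\phi$ is extremal depend on the sign or the monotonicity of $f$ on the unit circle. They do not apply to $f=ij$, that is, to the imaginary part of $\val$, nor to a general polynomial in $j$.

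For cusp forms the same extremal problem is understood in two weights, where it has a geometric meaning:
\begin{itemize}[leftmargin=*]
\item In weight $2$ the supremum of the normalized cycle integrals is the dual of the stable norm, and the extremal geodesics are simple \cite{MR95,Mas97}.
\item In weight $4$ it is Thurston's norm on the tangent space of Teichm\"uller space, and again the extremal geodesics are simple \cite{Thu86}.
\end{itemize}
For the commutator subgroup of $\PSL$ the simple closed geodesics are the Markov geodesics. In higher weight, on a closed surface, the supremum is the Finsler norm of the Hitchin component along the Fuchsian locus \cite{CDPW22}. To our knowledge its extremal geodesics have not been described.

We show that low complexity of the extremal geodesics is a general phenomenon, which needs neither positivity nor a special weight. In order to state our results we introduce some notation. Let $\Gamma$ be a lattice in $G=\mathrm{PSL}(2,\R)$ and put $X=\Gamma\backslash G$. We identify $g\in G$ with the unit tangent vector $(\tau,\dot\tau)=(g(i),ig'(i))$ to $\HH$. Let $u:X\to\R$ be of one of the following three kinds:
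\begin{enumerate}
\item[(a)] $u=\Re(F(\tau)\dot\tau^{k})$, with $F$ a holomorphic cusp form of weight $2k\geq 4$;
\item[(b)] $u=u(\tau)$ is a real Maass cusp form with Laplace eigenvalue $\lambda>0$;
\item[(c)] $u=\Re(f(\tau))$, with $f$ a non-constant weakly holomorphic modular function.
\end{enumerate}
For a closed orbit $\gamma$ of the geodesic flow on $X$, not necessarily primitive, let $\ell(\gamma)$ be its length and put
\[I(\gamma):=\int_\gamma u\,dt,\qquad \val_u(\gamma):=\frac{I(\gamma)}{\ell(\gamma)},\qquad M:=\sup_\gamma\val_u(\gamma).\]
If $\gamma$ belongs to a quadratic form $Q$ of discriminant $D$, then in case (a) we have $I(\gamma)=\pm D^{(1-k)/2}\Re\int_\gamma F(\tau)Q(\tau,1)^{k-1}d\tau$, the usual cycle integral.

\emph{We assume that the cusps are not extremal.} In cases (a) and (b) this means $M>0$, that is, some cycle integral is positive. In case (c) it means that $M$ exceeds the real part of the constant term of $f$ at every cusp. Kaneko's values $706.32\ldots$ and $708.90\ldots\pm 0.26\ldots i$ show that this holds for $f=e^{i\theta}j$ whenever $\cos\theta\leq 0$.

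The supremum $M$ need not be attained by a closed orbit. This leads to the following version of the Aubry set of ergodic optimization (cf.\ \cite{CLT01}).

\begin{definition}\label{def:E}
The \emph{extremal set} $\E\subset X$ is the set of all limits of sequences $v_n\in\gamma_n$, where the $\gamma_n$ are closed orbits with $I(\gamma_n)-M\ell(\gamma_n)\to 0$. An oriented geodesic in $\HH$ is \emph{extremal} if its tangent vectors project to $\E$.
\end{definition}

Every closed orbit attaining $M$ lies in $\E$, and those that nearly attain it concentrate there. We write $|\gamma\setminus U|$ for the time that $\gamma$ spends outside $U$.

\begin{prop}\label{prop:E}
The set $\E$ is non-empty, compact and invariant. For every open $U\supset\E$ there is a constant $C_U$ such that all closed orbits $\gamma$ satisfy
\[\frac{|\gamma\setminus U|}{\ell(\gamma)}\leq C_U\,(M-\val_u(\gamma)).\]
\end{prop}

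Our first theorem extends the simplicity in weights $2$ and $4$, in a local form, to all even weights. It also shows that Maass forms behave in the opposite way.

\begin{theorem}\label{thm:twist}
In cases {\rm(a)} and {\rm(b)} there exists $\alpha=\alpha(\Gamma,u)>0$ such that:
\begin{enumerate}
\item[$(i)$] In case {\rm(a)}, no two extremal geodesics cross with an angle in $(0,\alpha)$ between their tangent vectors.
\item[$(ii)$] In case {\rm(b)}, no two extremal geodesics are at a distance in $(0,\alpha)$.
\end{enumerate}
\end{theorem}

We now turn to continued fractions. If $\Gamma\subset\PSL$, a \emph{string of length $n$} is a sequence of $n+1$ consecutive edges of the Farey tessellation crossed by an extremal geodesic, with their directions of crossing. Let $P(n)$ be the number of such strings modulo $\Gamma$.

\begin{theorem}\label{thm:complexity}
Let $\Gamma$ have finite index in $\PSL$. In cases {\rm(a)} and {\rm(b)} the following properties hold:
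\begin{enumerate}
\item[$(i)$] There are integers $p_0,p_1$ with $P(n)=p_1n+p_0$ for all large $n$.
\item[$(ii)$] The continued fraction of an endpoint of an extremal geodesic has bounded partial quotients and $O(n)$ different blocks of length $n$. In particular, every such endpoint is quadratic or transcendental.
\item[$(iii)$] The set $\E$ carries only finitely many ergodic invariant probability measures. In particular, only finitely many primitive closed geodesics attain $M$.
\item[$(iv)$] There is $c>0$ such that, for all large $L$, some closed orbit $\gamma$ satisfies $\ell(\gamma)\leq L$ and $\val_u(\gamma)\geq M-e^{-cL}$.
\end{enumerate}
\end{theorem}

Linear growth is best possible in general. By Thurston's theory, the Sturmian limits of Markov geodesics are extremal for suitable forms of weight $4$ on the commutator subgroup.

The proof of Theorem \ref{thm:twist} uses that the Casimir eigenvalue of $u$ is not zero. For modular functions it is zero, and a different argument is needed. Our next theorem covers them too.

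\begin{theorem}\label{thm:entropy}
In all three cases {\rm(a)}, {\rm(b)} and {\rm(c)}, the geodesic flow on $\E$ has zero topological entropy, and the endpoints of the extremal geodesics form a set of Hausdorff dimension zero.
\end{theorem}

The modular surface has about $e^L/L$ closed geodesics of length at most $L$. Very few of them are close to being extremal.

\begin{coro}\label{cor:count}
Let $\Gamma=\PSL$. For every $\beta>0$ there is $\eps>0$ such that only $O(e^{\beta L})$ closed orbits satisfy $\ell(\gamma)\leq L$ and $\val_u(\gamma)\geq M-\eps$. In particular, this holds for $\val_u=\Im(\val)$.
\end{coro}

Finally, we return to the Lyapunov exponent. For $x>0$ let $A_n$ be the word of length $n$ in $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ given by the path to $x$ in the Farey tree. The definition in \cite{BHI25a} is
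\[\Lambda_f(x):=\limsup_{n\to\infty}\frac{\Re(I_f(A_n))}{n},\]
where $I_f(A)$ is the integral of $f$ over the closed geodesic of $A$, and $I_f(A)=0$ if $A$ is not hyperbolic. We use this formula for arbitrary $f$. Let $\Lambda$ be the supremum of $\Re(I_f(A))/s(A)$ over all words $A$, where $s(A)$ is the word length. Clearly $\Lambda_f\leq\Lambda$. In the next theorem the condition $\Lambda>0$ replaces our assumption on the cusps.

\begin{theorem}\label{thm:Lyapunov}
Let $f$ be a non-constant weakly holomorphic modular function for $\PSL$ with $\Lambda>0$. Then $\{x>0:\Lambda_f(x)=\Lambda\}$ has Hausdorff dimension zero.
\end{theorem}

All the proofs start by exchanging the ends of two extremal geodesics. This is the classical crossing argument of Aubry--Mather theory, and the quantity $\Delta$ that measures its effect is a cross ratio in the sense of Otal \cite{Ota92}. A sign for $\Delta$ is what is assumed, as a \emph{twist condition}, in \cite{LOT11}; see also \cite{BR16} for a related route to zero entropy. We show that for a cusp form the sign of $\Delta$ at small scales is dictated by the Casimir eigenvalue. This is a local form of the classical fact that integration over geodesics commutes with the Casimir operator. For modular functions we have no such sign. There we combine the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54} with the fact that $\R$ is a natural boundary for $f$.

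\begin{remark}
\begin{enumerate}[leftmargin=*]
\item The closest predecessor of Theorem \ref{thm:entropy} is the theorem of Gao and Shen \cite{GS22} on analytic functions over analytic expanding circle maps, which followed the work of Bousch \cite{Bou00}. Our Lemma \ref{lem:sublevel} plays the role of their transversality theorem. Their observables depend on one end of an orbit, whereas cycle integrals depend on both. Related questions for products of Fuchsian representations are studied in \cite{DGK25,CK26}, maximizing measures on surfaces with cusps in \cite{RV20}, and the transcendence of endpoints of simple geodesics in \cite{Sim26}.
\item Our results describe the structure of $\E$. They do not compute $M$, so they do not give Kaneko's conjectured bound $|\Im(\val)|<1$. In case (c) we prove zero entropy only, and we do not know whether the complexity is linear.
\end{enumerate}
\end{remark}

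\subsection{Outline of the paper}
Section \ref{sec:cycle} contains the estimates on cycle integrals that we need. In Section \ref{sec:first} we prove Proposition \ref{prop:E} and the exchange inequality. Cusp forms are treated in Section \ref{sec:cusp} and modular functions in Section \ref{sec:functions}. In Section \ref{sec:count} we prove Corollary \ref{cor:count} and Theorem \ref{thm:Lyapunov}. One analytic lemma is proved in the appendix.

\section{Cycle integrals}\label{sec:cycle}

\subsection{Notation}
Implicit constants may depend on $\Gamma$ and $u$. We fix a left invariant Riemannian metric on $G$ and put
\[a_t:=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad b(\xi,\eta):=\frac{1}{\sqrt{1-\xi\eta}}\begin{pmatrix}1&\eta\\ \xi&1\end{pmatrix}\quad(\xi\eta<1).\]
The geodesic flow is right multiplication by $a_t$, and
\begin{equation}\label{eq:conj}
b(\xi,\eta)a_t=a_t\,b(e^t\xi,e^{-t}\eta).
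\end{equation}
The orbit of $gb(\xi,\eta)$ is the geodesic from $g(\eta)$ to $g(1/\xi)$. We call $(\xi,\eta)$ its \emph{coordinates in the chart $g$}.

A \emph{segment} $\sigma$ is a piece of an orbit of finite length $\ell(\sigma)$. We put
\[I(\sigma):=\int_\sigma u\,dt,\qquad J(\sigma):=I(\sigma)-M\ell(\sigma).\]
Thus $J(\gamma)\leq 0$ for every closed orbit. In case (c), if $\sigma$ runs from $p$ to $q$ on the geodesic from $y$ to $x$, then
\begin{equation}\label{eq:path}
I(\sigma)=\Re\int_p^q f(\tau)\,d\log\frac{\tau-y}{\tau-x},
\end{equation}
and the integral may be taken along any path in $\HH$.

\subsection{Excursions into the cusps}
We fix a $\Gamma$-invariant family of open horoballs at the cusps, with disjoint closures. In cases (a) and (b) we take them so small that $u\leq M/2$ on them. An \emph{excursion} is a segment that runs from its entry into one of these horoballs to its exit.

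\begin{lemma}\label{lem:cusp}
We have $|I(\gamma)|\ll\ell(\gamma)$ for all closed orbits, so $M$ is finite. There are $c_0,C_0>0$ such that $J(\sigma)\leq C_0-c_0\ell(\sigma)$ for every excursion $\sigma$.
\end{lemma}
\begin{proof}
This is clear in cases (a) and (b). In case (c), conjugate so that the horoball is $\Im(\tau)>Y$, and write $f=f_\infty+\Phi'$ with $f_\infty$ constant and $\Phi$ periodic. We compute \eqref{eq:path} along the line $\Im(\tau)=Y$, where $\Phi$ is bounded, and integrate by parts. This gives
\begin{equation}\label{eq:excursion}
I(\sigma)=\Re(f_\infty)\ell(\sigma)+O(1).
\end{equation}
Both claims follow, since a closed orbit has $O(\ell(\gamma))$ excursions and $M>\Re(f_\infty)$.
\end{proof}

\subsection{Closing segments}
The next lemma is a form of Anosov's closing lemma. We give the proof because $u$ is unbounded in case (c).

\begin{lemma}\label{lem:closing}
There is $\delta_0>0$ with the following property. Let $K\subset X$ be compact and $r\in\{1,2\}$. Let $\sigma_i$ $(i\bmod r)$ be segments of length at least $1$ with ends in $K$, such that the end of $\sigma_i$ is within $\delta\leq\delta_0$ of the start of $\sigma_{i+1}$. Then there are segments $\sigma_i'$ that together form a closed orbit and satisfy
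\[|\ell(\sigma_i')-\ell(\sigma_i)|+|I(\sigma_i')-I(\sigma_i)|\ll_K\delta.\]
Moreover, $\sigma_i$ and $\sigma_i'$ have lifts to $G$ whose corresponding ends are $O(\delta)$ apart.
\end{lemma}
\begin{proof}
Let $\sigma_i$ start at $\Gamma g_i$ and have length $L_i$. Then $\Gamma g_{i+1}=\Gamma g_iW_i$, where $W_i=a_{L_i}h_i$ and $h_i$ is within $\delta$ of the identity. In the coordinate $\xi=1/x$ the map $W_i$ sends $[-\frac12,\frac12]$ into itself, and $|W_i\xi|\leq e^{-L_i}(|\xi|+O(\delta))$. In the coordinate $\eta$ the map $W_i^{-1}$ does the same, and $|W_i^{-1}\eta|\leq e^{-L_i}|\eta|+O(\delta)$. Taking fixed points of the cyclic compositions we find $\xi_i,\eta_i$ with
\[W_i\xi_{i+1}=\xi_i,\qquad W_i\eta_{i+1}=\eta_i,\qquad |\xi_i|\ll\delta e^{-L_i},\qquad|\eta_i|\ll\delta.\]
Hence $W_ib(\xi_{i+1},\eta_{i+1})=b(\xi_i,\eta_i)a_{L_i'}$ for some $L_i'$, and $L_i'=L_i+O(\delta)$ by \eqref{eq:conj}. The segments $\sigma_i'$ of length $L_i'$ starting at $\Gamma g_ib(\xi_i,\eta_i)$ form a closed orbit.

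It remains to compare the integrals, and we drop the index $i$. In cases (a) and (b) the function $u$ is bounded and Lipschitz, so it suffices to note that $\int_0^L(e^t|\xi|+e^{-t}|\eta|)\,dt\ll\delta$.

In case (c), shrink the horoballs until they miss the base points of $K$. In the chart $g$, the segment $\sigma$ runs up the imaginary axis from height $1$ to height $e^L$. Each excursion is a chord of a Euclidean disc, and we replace it by the minor arc with the same ends. On the resulting path $f\circ g$ is $O_K(1)$, and $\int|d\tau|\leq\frac\pi2e^L$. After applying $\tau\mapsto-1/\tau$, the same argument gives $\int|\tau|^{-2}|d\tau|\leq\frac\pi2$. In particular $1/3\leq|\tau|\leq3e^L$ on the path. There the differentials in \eqref{eq:path} for $\sigma'$ and $\sigma$ differ by
\[\Big(\frac{1}{\tau-\eta}-\frac1\tau+\frac{\xi}{1-\xi\tau}\Big)d\tau=O\big(|\eta||\tau|^{-2}+|\xi|\big)|d\tau|,\]
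which contributes $O_K(\delta)$. Moving the two ends also contributes $O_K(\delta)$.
\end{proof}

\begin{lemma}\label{lem:upper}
For every compact $K\subset X$, the function $J$ is bounded above on the segments with both ends in $K$.
\end{lemma}
\begin{proof}
We can assume $\ell(\sigma)\geq1$. The flow has a dense forward orbit. A fixed long piece of it contains, for any $v,v'\in K$, a segment of length at least $1$ that starts within $\delta_0$ of $v$ and ends within $\delta_0$ of $v'$. We use such a segment to return from the end of $\sigma$ to its start, and apply Lemma \ref{lem:closing} together with $J(\gamma)\leq0$.
\end{proof}

\section{First properties of the extremal set}\label{sec:first}

\subsection{Proof of Proposition \ref{prop:E}}
We enlarge $C_0$ so that $J\leq C_0$ on all segments whose ends are outside the horoballs. Call an excursion \emph{long} if its length is at least $4C_0/c_0$. A closed orbit with long excursions consists of these and of equally many segments between them. By Lemma \ref{lem:cusp},
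\begin{equation}\label{eq:long}
J(\gamma)\leq-\frac{c_0}{2}\sum_{\sigma\text{ long}}\ell(\sigma).
\end{equation}
Hence all closed orbits with $J\geq-1$ lie in one compact set $K_1$. As $\E$ is clearly closed and invariant, it is compact.

Now let $v\notin\E$. There is $\eps>0$ such that $J\leq-\eps$ on all closed orbits passing within $\eps$ of $v$. By Lemma \ref{lem:closing}, $v$ has a neighborhood $W$ such that $J(\sigma)\leq-\eps/2$ for every segment of length at least $1$ with both ends in $W$. We claim that
\begin{equation}\label{eq:local}
J(\gamma)\leq-\frac{\eps}{4}\,|\gamma\cap W|
\end{equation}
for every closed orbit. Passing to a multiple, we can assume $\ell(\gamma)\geq1$. A maximal $1$-separated set of times at which $\gamma$ visits $W$ has at least $|\gamma\cap W|/2$ elements, and cutting $\gamma$ at these times proves the claim.

Outside its long excursions, every closed orbit stays in a fixed compact set $K_2$. We cover $K_2\setminus U$ by finitely many such neighborhoods. Then \eqref{eq:long} and \eqref{eq:local} give $|\gamma\setminus U|\leq C_U|J(\gamma)|$, which is the stated inequality. If $\E$ were empty, the choice $U=\emptyset$ would contradict the definition of $M$. This proves the proposition.\qed

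\medskip

In Definition \ref{def:E} we can assume $\ell(\gamma_n)\to\infty$, by passing to slowly growing multiples. Applying Lemma \ref{lem:upper} to a segment of $\gamma_n$ and to its complement, we obtain in the limit
\begin{equation}\label{eq:bounded}
I(\sigma)=M\ell(\sigma)+O(1)\quad\text{for every segment $\sigma$ in $\E$}.
\end{equation}

\subsection{The exchange inequality}
Let $y_1,y_2,x_1,x_2$ be endpoints of geodesic rays that are bounded in $\Gamma\backslash\HH$, with $y_i\neq x_j$ for all $i,j$. Choose a small horoball at each of the four points, and let $\sigma_{ij}$ be the part of the geodesic from $y_i$ to $x_j$ between the corresponding horoballs. We define
\[\Delta:=\lim\big(J(\sigma_{11})+J(\sigma_{22})-J(\sigma_{12})-J(\sigma_{21})\big)\]
as the four horoballs shrink independently. When one horoball shrinks, two of the segments are prolonged by the same length. They have opposite signs, they approach each other exponentially fast, and they stay in a compact set, where $u$ is Lipschitz. Hence the limit exists. For pairs of geodesics $(y_1,x_1),(y_2,x_2)$ that stay in $K_1$ the convergence is locally uniform, so $\Delta$ is continuous on such pairs.

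\begin{lemma}\label{lem:exchange}
If the geodesics $(y_1,x_1)$ and $(y_2,x_2)$ are extremal, then $\Delta\geq0$.
\end{lemma}
\begin{proof}
Approximate them by lifts of closed orbits $\gamma_1,\gamma_2$ with $J(\gamma_i)\to0$ and $\ell(\gamma_i)\to\infty$. For these lifts choose the horoballs so that $\sigma_{ii}$ is one period of $\gamma_i$, with midpoint in a bounded part of $\HH$. The end of $\sigma_{12}$ is within $o(1)$ of the end of $\sigma_{22}$. In $X$ this is the start of $\sigma_{22}$, which is within $o(1)$ of the start of $\sigma_{21}$. In the same way the end of $\sigma_{21}$ is within $o(1)$ of the start of $\sigma_{12}$. Lemma \ref{lem:closing} gives $J(\sigma_{12})+J(\sigma_{21})\leq o(1)$. Since $J(\sigma_{ii})=J(\gamma_i)\to0$, the result follows.
\end{proof}

\subsection{Covering numbers}
In this subsection $\E$ may be any non-empty compact invariant set. For $g\in G$ put
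\[E(g):=\{(\xi,\eta)\in[-\tfrac12,\tfrac12]^2:\Gamma gb(\xi,\eta)\in\E\},\]
and let $E^+(g)$ and $E^-(g)$ be its projections to the $\xi$-axis and to the $\eta$-axis. Let $N^\pm(\delta)$ be the maximum over $g$ of the number of intervals of length $\delta$ needed to cover $E^\pm(g)$.

\begin{lemma}\label{lem:covering}
There is $h=h(\E)\geq0$ such that, as $\delta\to0$, the following properties hold:
\begin{enumerate}
\item[$(i)$] $N^\pm(\delta)\leq\delta^{-h-o(1)}$.
\item[$(ii)$] The part of $E^\pm(g)$ in an interval of length $r\leq\frac12$ is covered by $N^\pm(\delta)$ intervals of length $r\delta$.
\item[$(iii)$] Some $E(g)$ meets at least $\delta^{-2h+o(1)}$ squares of the grid of mesh $\delta$.
\end{enumerate}
If $h=0$, then the conclusions of Theorem \ref{thm:entropy} hold.
\end{lemma}
\begin{proof}
In $(ii)$ we can assume that the interval lies in $[-\frac12,\frac12]$. Let $\xi_0$ be its midpoint. Passing to the chart $gb(\xi_0,0)a_{\log(1/r)}$ changes the coordinates $(\xi,\eta)$ into
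\[\Big(\frac{\xi-\xi_0}{r},\ \frac{r\eta}{1-\xi_0\eta}\Big).\]
This proves $(ii)$ for $E^+$, and the case of $E^-$ is symmetric. In particular $N^\pm(r\delta)\leq N^\pm(r)N^\pm(\delta)$, so $N^\pm(\delta)=\delta^{-h^\pm+o(1)}$ for some $h^\pm\geq 0$. We put $h=\max(h^+,h^-)$, which gives $(i)$.

For $(iii)$ we assume by symmetry that $h=h^+$, and put $L=\log(1/\delta)$. Some $E(g)$ contains $\gg N^+(\delta^2)$ points whose $\xi$-coordinates are $\delta^2$-separated. Cover $\E$ by finitely many sets $\Gamma g_ib([-\frac12,\frac12]^2)a_{[-1,1]}$. For each of our points we can write
\[Bgb(\xi,\eta)a_L=g_ib(\xi^*,\eta^*)a_t\quad\text{with }B\in\Gamma,\ (\xi^*,\eta^*)\in E(g_i),\ |t|\leq1.\]
Fix $i$ and the grid square containing $(\xi^*,\eta^*)$. By \eqref{eq:conj}, the vectors on the right remain at bounded distance from each other when we flow for a time $\pm L$. Flowing backwards shows that $Bg$ lies in a ball of bounded radius. This leaves $O(1)$ choices for $B$, because $\Gamma g$ is at bounded distance from $\E$. For fixed $B$, flowing forwards shows that $\xi$ lies in an interval of length $O(\delta^2)$. Hence each square comes from $O(1)$ points, which proves $(iii)$.

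If $h=0$, every $E(g)$ has box dimension zero. Countably many charts contain all endpoints, so these have Hausdorff dimension zero. Moreover, points in one square of side $\eps e^{-L}$ stay $O(\eps)$-close for a time $L$, and $e^{o(L)}$ such squares cover each $E(g_i)$. Hence the entropy is zero.
\end{proof}

\section{Extremal geodesics of cusp forms}\label{sec:cusp}

In this section we are in case (a) or (b), so all left invariant derivatives of $u$ are bounded. Let $Z,U_+,U_-$ be the left invariant vector fields generating $a_t$, $b(0,\eta)$ and $b(\xi,0)$. The Casimir operator $\Omega=Z^2+\frac12(U_+U_-+U_-U_+)$ satisfies
\[\Omega u=\kappa u,\qquad\text{where $\kappa=k(k-1)>0$ in case (a) and $\kappa=-\lambda<0$ in case (b).}\]
For two geodesics $(y_1,x_1)$ and $(y_2,x_2)$, with coordinates $(\xi_i,\eta_i)$ in some chart, we use the cross ratio
\begin{equation}\label{eq:rho}
\rho:=\frac{(y_2-y_1)(x_2-x_1)}{(y_2-x_1)(x_2-y_1)}=\frac{(\xi_2-\xi_1)(\eta_2-\eta_1)}{(1-\xi_1\eta_2)(1-\xi_2\eta_1)}.
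\end{equation}
Everything in this section follows from the next proposition.

\begin{prop}\label{prop:Casimir}
For two extremal geodesics with $0<|\rho|\leq\frac14$ we have
\[\Delta=\rho\Big(\kappa M\log\frac{1}{|\rho|}+O(1)\Big).\]
\end{prop}
\begin{proof}
Choose a chart $g$ in which the geodesics have coordinates $(0,0)$ and $(\xi,\eta)$ with $|\xi|=|\eta|=e^{-L}$. Then $\rho=\xi\eta$ and $2L=\log(1/|\rho|)$. The other two geodesics in the definition of $\Delta$ have coordinates $(\xi,0)$ and $(0,\eta)$. With $t_0=-\log(1-\rho)$, matrix multiplication gives
\[b(\xi,\eta)a_t=b(\xi,0)\,a_{t+t_0}\,b(0,e^{-t}\eta)=b(0,\eta)\,a_{t-t_0}\,b(e^t\xi,0).\]
By the first identity and \eqref{eq:conj}, for $t\geq L$ the four geodesics form two pairs of opposite signs, and points of a pair on the same horocycle are $O(e^{-t}|\eta|)$ apart. So the times $t\geq L$ contribute $O(e^{-L}|\eta|+|t_0|)=O(|\rho|)$ to $\Delta$. By the second identity the same holds for $t\leq-L$. Put $\psi_t(v,w):=u(ga_tb(v,w))$. Then \eqref{eq:conj} gives
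\[\Delta=\int_{-L}^{L}\big(\psi_t(e^t\xi,e^{-t}\eta)-\psi_t(e^t\xi,0)-\psi_t(0,e^{-t}\eta)+\psi_t(0,0)\big)dt+O(|\rho|).\]
The third derivatives of $\psi_t$ are bounded on $\{|v|,|w|\leq1,\ |vw|\leq\frac14\}$, uniformly in $g$ and $t$. Hence the integrand equals
\[\rho\,\big(\partial_v\partial_w\psi_t(0,0)+O(e^t|\xi|+e^{-t}|\eta|)\big),\]
and the error terms integrate to $O(|\rho|)$. Since $b(v,w)$ agrees with $\exp(vU_-+wU_+)$ up to terms of order three, we have
\[\partial_v\partial_w\psi_t(0,0)=\tfrac12(U_+U_-+U_-U_+)u\,(ga_t)=\kappa\, u(ga_t)-\frac{d^2}{dt^2}u(ga_t).\]
The last term integrates to $O(1)$, and $\int_{-L}^Lu(ga_t)\,dt=2ML+O(1)$ by \eqref{eq:bounded}. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twist}}
Since $M>0$ and $\kappa\neq 0$, Lemma \ref{lem:exchange} and Proposition \ref{prop:Casimir} give $\rho_0>0$ such that
\begin{equation}\label{eq:sign}
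\kappa\rho\geq0\quad\text{for any two extremal geodesics with }|\rho|\leq\rho_0.
\end{equation}
Geodesics that cross at an angle $\theta$ have $\rho=-\tan^2(\theta/2)$, which proves $(i)$. Geodesics at distance $d>0$ have $\rho=\tanh^2(d/2)$ when suitably oriented. In case (b) the reverse of an extremal geodesic is extremal, so this proves $(ii)$.\qed

\subsection{Proof of Theorem \ref{thm:entropy} for cusp forms}
Divide $[-\frac12,\frac12]^2$ into a fixed number of small squares. By \eqref{eq:rho} and \eqref{eq:sign}, any two points of $E(g)$ in one of them satisfy $\kappa(\xi_2-\xi_1)(\eta_2-\eta_1)\geq0$. The grid squares met by such a monotone set form a chain, so their number is at most the number of rows met plus the number of columns met. Lemma \ref{lem:covering} now gives $2h\leq h$, hence $h=0$.\qed

\subsection{Proof of Theorem \ref{thm:complexity}}
We use the coding of geodesics by the Farey tessellation \cite{Ser85}. A geodesic with irrational endpoints is determined by the edges it crosses. Its successive turns form a sequence in $T$ and $V$, whose run lengths are eventually the partial quotients of the endpoints. Since $\E$ is compact, the runs of extremal geodesics have length at most some constant $R$, and the times between consecutive crossings are bounded above and below.

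$(i)$ Consider two extremal geodesics with a common string of length $n$. After applying an element of $\PSL$, we have $y_1,y_2<0$ and $x_1,x_2\in(b/d,a/c)$, where $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is the corresponding word. The number
\[1-\rho=\frac{x_1-y_1}{x_2-y_1}\cdot\frac{x_2-y_2}{x_1-y_2}\]
lies between $x_1/x_2$ and $x_2/x_1$, so $|\rho|\leq1/(bc)$. This is less than $\rho_0$ when $n$ is large.

For a string $S$, let $l(S)$, $r(S)$ and $e(S)$ be the numbers of strings that extend it by one edge backwards, forwards, and on both sides. We have $l(S),r(S)\in\{1,2\}$. Each choice of a further edge selects one of two subintervals for $y$ or for $x$. If $e(S)=4$, then $(y_2-y_1)(x_2-x_1)$, and hence $\rho$, takes both signs on pairs of extremal geodesics through $S$. For large $n$ this contradicts \eqref{eq:sign}. Therefore
\begin{equation}\label{eq:bispecial}
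e(S)\leq l(S)+r(S)-1.
\end{equation}
Strings have trivial stabilizers in $\Gamma$. Summing \eqref{eq:bispecial} over $S$, as in \cite{Cas97}, we get $P(n+2)\leq2P(n+1)-P(n)$. So the non-negative integers $P(n+1)-P(n)$ are eventually non-increasing, hence eventually constant.

$(ii)$ A block of $n$ consecutive run lengths is determined by a string of length $Rn+1$, so there are $O(n)$ such blocks. Bugeaud \cite[Theorem 1.1]{Bug13} proved that, for an algebraic number of degree at least $3$, the number of different blocks of $n$ partial quotients divided by $n$ tends to infinity. The claim follows.

$(iii)$ We follow the classical argument for interval exchanges. Let $\mathcal G_n$ be the directed graph whose vertices and edges are the classes of strings of length $n$ and $n+1$. For large $n$, part $(i)$ forces equality in \eqref{eq:bispecial} for every $S$. Then all edges of $\mathcal G_n$ at a given vertex lie in one component of $\mathcal G_{n+1}$. So the number of components of $\mathcal G_n$ is bounded. By $(i)$, the dimension of its cycle space is bounded too.

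The frequencies of strings under an invariant measure define an element of each cycle space, and together these elements determine the measure. Distinct ergodic measures are linearly independent. Hence any finite set of them gives linearly independent cycles in $\mathcal G_n$ for large $n$, and their number is bounded.

$(iv)$ Along an extremal geodesic choose $P(2n)+1$ strings of length $2n$, whose middle edges are crossed at times with consecutive gaps between $1$ and $O(1)$. Two of them are $\Gamma$-equivalent. Since runs are bounded, the two middle crossing vectors are within $\delta\ll e^{-c'n}$ in $X$, for some $c'>0$. They bound a segment $\sigma$ in $\E$ with $1\leq\ell(\sigma)\ll n$.

Approximate $\sigma$ by a segment of a long closed orbit with $J=o(1)$. By Lemma \ref{lem:closing}, the complementary segment has $J\leq O(\delta)$. Hence $J(\sigma)\geq-O(\delta)$. Applying Lemma \ref{lem:closing} to $\sigma$, we get a closed orbit with $\ell(\gamma)\ll n$ and $J(\gamma)\geq-O(\delta)$. This completes the proof of the theorem.\qed

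\section{Extremal geodesics of modular functions}\label{sec:functions}

We now turn to case (c). By Lemmas \ref{lem:exchange} and \ref{lem:covering}, the remaining case of Theorem \ref{thm:entropy} reduces to the following proposition. In it $M$ may be any real constant.

\begin{prop}\label{prop:functions}
Let $u=\Re(f)$ be as in {\rm(c)} and let $\E$ be a non-empty compact invariant set. Assume there is $r_0>0$ such that, for every $g$, we have $\Delta\geq0$ for all pairs of points of $E(g)$ at distance at most $r_0$. Then $h(\E)=0$.
\end{prop}

\subsection{A formula for $\Delta$}
Let $p_i$ be the initial point of $\sigma_{ii}$ and $q_j$ the final point of $\sigma_{jj}$. Up to $o(1)$, we can compute $J(\sigma_{ij})$ by integrating from $p_i$ to $q_j$ in \eqref{eq:path}, with $f-M$ in place of $f$. Collecting the terms with each of the four poles, we obtain
\[\Delta=\Re\int_{y_1}^{y_2}(f-M)\,d\log\frac{\tau-x_2}{\tau-x_1}+\Re\int_{x_1}^{x_2}(f-M)\,d\log\frac{\tau-y_2}{\tau-y_1},\]
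where both integrals are along geodesics. In a chart $g$ put $F(\tau):=f(g\tau)-M$. For $\xi_1,\xi_2\in E^+(g)$ and $\eta_1,\eta_2\in E^-(g)$ the formula becomes
\begin{equation}\label{eq:Delta}
\begin{split}
\Delta={}&(\xi_1-\xi_2)\,\Re\int_{\eta_1}^{\eta_2}\frac{F(\tau)\,d\tau}{(1-\xi_1\tau)(1-\xi_2\tau)}\\
&+(\eta_1-\eta_2)\,\Re\int_{\xi_1}^{\xi_2}\frac{F(1/\zeta)\,d\zeta}{(1-\eta_1\zeta)(1-\eta_2\zeta)},
\end{split}
\end{equation}
along an upper and a lower half circle, respectively.

Geodesics with coordinates in $E(g)$ pass at bounded distance from $g(i)$. By the thinness of hyperbolic triangles, each path of integration stays at bounded distance from two such geodesics. Hence \emph{$F$ is bounded on the paths, uniformly in $g$ and in the four points}. In particular $\Delta\ll|\xi_2-\xi_1||\eta_2-\eta_1|$. By its definition, $\Delta$ is antisymmetric and additive in $(\xi_1,\xi_2)$ and in $(\eta_1,\eta_2)$. So it is uniformly Lipschitz in each of its four arguments.

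For $\eta_1\neq\eta_2$ and $\xi_1\neq\xi_2$ we define
\begin{align*}
\Theta(\eta_1,\eta_2;\xi)&:=\frac{(1-\xi\eta_1)(1-\xi\eta_2)}{\eta_2-\eta_1}\,\Re\int_{\eta_1}^{\eta_2}\frac{F(\tau)\,d\tau}{(1-\xi\tau)^2},\\
\Theta^*(\xi_1,\xi_2)&:=\frac{1}{\xi_2-\xi_1}\,\Re\int_{\xi_1}^{\xi_2}F(1/\zeta)\,d\zeta.
\end{align*}
Replacing $\xi_2$ and $\zeta$ by $\xi_1$ in the denominators of \eqref{eq:Delta}, we get
\begin{equation}\label{eq:split}
\Delta=-\frac{(\xi_2-\xi_1)(\eta_2-\eta_1)}{(1-\xi_1\eta_1)(1-\xi_1\eta_2)}\Big(\Theta(\eta_1,\eta_2;\xi_1)+\Theta^*(\xi_1,\xi_2)+O(|\xi_2-\xi_1|)\Big).
\end{equation}
The term $\Theta^*$ does not depend on $\eta_1,\eta_2$, so we can eliminate it by using three points. For $\eta_1<\eta_2<\eta_3$ in $E^-(g)$ put
\[D(\xi):=\Theta(\eta_1,\eta_2;\xi)-\Theta(\eta_2,\eta_3;\xi).\]
The following lemma is the only place where we use that $f$ is not constant. Its proof is given in the appendix.

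\begin{lemma}\label{lem:sublevel}
There is an integer $m\geq1$ such that, for all $g$, all $\eta_1<\eta_2<\eta_3$ in $E^-(g)$ and all $t>0$, the set $\{\xi\in[-\frac12,\frac12]:|D(\xi)|\leq t\}$ is covered by $m$ intervals of length $O\big(t^{1/m}/(\eta_3-\eta_1)\big)$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:functions}}
Suppose that $h>0$. Put $\theta=1/(8m)$ and $\eps=h\theta/20$, and let $\delta$ be small. By Lemma \ref{lem:covering}$(iii)$, some $E(g)$ has a subset $E$ of diameter at most $r_0$ that meets at least $\delta^{-2h+\eps}$ squares of the grid of mesh $\delta$.

We represent each column of the grid that meets $E$ by the $\xi$-coordinate of a point of $E$ in it, and each row that meets $E$ by an $\eta$-coordinate. We call a column and a row \emph{adjacent} if their common square meets $E$. By Lemma \ref{lem:covering}$(i)$ there are at most $\delta^{-h-\eps}$ columns and at most $\delta^{-h-\eps}$ rows. By $(ii)$, for fixed $\nu\in(0,1)$,
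\begin{equation}\label{eq:localcount}
\text{an interval of length $O(\delta^\nu)$ contains at most $\delta^{-(1-\nu)h-\eps}$ columns or rows.}
\end{equation}

\smallskip
\noindent\emph{Step 1: three rows with many common neighbors.}
Call a column \emph{rich} if it is adjacent to at least $\frac12\delta^{-h+2\eps}$ rows. The other columns account for at most $\frac12\delta^{-2h+\eps}$ squares, so there are at least $\frac12\delta^{-h+2\eps}$ rich columns. Since $3\eps<h\theta$, \eqref{eq:localcount} shows that a rich column is adjacent to $\gg\delta^{-3h+6\eps}$ triples of rows with mutual distances at least $\delta^\theta$. There are at most $\delta^{-3h-3\eps}$ triples in all. Hence there are rows $\eta_1<\eta_2<\eta_3$, at mutual distances at least $\delta^\theta$, whose set $\mathcal S$ of common adjacent columns satisfies
\begin{equation}\label{eq:many}
\#\mathcal S\gg\delta^{-h+11\eps}.
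\end{equation}

\smallskip
\noindent\emph{Step 2: unpaired columns.}
Call $\xi_1\in\mathcal S$ \emph{paired} if there is $\xi_2\in\mathcal S$ with $\delta^{1/2}\leq|\xi_2-\xi_1|\leq\delta^{1/4}$. We can cover $E^+(g)$ by $\delta^{-h/4-\eps}$ intervals of length $\delta^{1/4}$. In each of them the unpaired columns are within $\delta^{1/2}$ of each other. By \eqref{eq:localcount} there are at most $\delta^{-3h/4-2\eps}$ unpaired columns.

\smallskip
\noindent\emph{Step 3: paired columns.}
Let $\xi_1$ be paired with $\xi_2$, and take two of the three rows. The four corners of the resulting rectangle are within $2\delta$ of points of $E$. We apply the hypothesis to the points near one diagonal and use the Lipschitz property, which gives $\Delta\geq-O(\delta)$. The other diagonal gives $-\Delta\geq-O(\delta)$. By \eqref{eq:split}, for $i=1,2$,
\[\Theta(\eta_i,\eta_{i+1};\xi_1)+\Theta^*(\xi_1,\xi_2)\ll\delta^{1/4}+\delta^{1/2-\theta}\ll\delta^{1/4}.\]
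Thus $D(\xi_1)\ll\delta^{1/4}$. By Lemma \ref{lem:sublevel}, the paired columns lie in $m$ intervals of length $O(\delta^{1/(4m)-\theta})=O(\delta^\theta)$. By \eqref{eq:localcount} there are at most $m\delta^{-(1-\theta)h-\eps}$ of them.

\smallskip
Steps 2 and 3 give $\#\mathcal S\ll\delta^{-h+h\theta-2\eps}=\delta^{-h+18\eps}$. For small $\delta$ this contradicts \eqref{eq:many}. This proves Proposition \ref{prop:functions} and completes the proof of Theorem \ref{thm:entropy}.\qed

\section{Nearly extremal classes and the Lyapunov exponent}\label{sec:count}

In this section $\Gamma=\PSL$. Both remaining results rely on the following lemma.

\begin{lemma}\label{lem:count}
Let $\E$ be a non-empty compact invariant set with $h(\E)=0$. For every $\beta>0$ there are an open set $U\supset\E$ and $\eps>0$ such that only $O(e^{\beta L})$ closed orbits satisfy $\ell(\gamma)\leq L$ and $|\gamma\setminus U|\leq\eps L$.
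\end{lemma}
\begin{proof}
Let $\mathcal B_n$ be the set of blocks of $n$ consecutive run lengths that occur in $\E$. The runs are bounded, so these blocks correspond to disjoint continued fraction intervals of length at least $e^{-O(n)}$. They all meet one set of box dimension zero, hence $\#\mathcal B_n=e^{o(n)}$.

A closed orbit $\gamma$ is given by a cyclic word $T^{k_1}V^{k_2}\cdots V^{k_r}$. The changes of letter cut it into $r$ arcs, and the $i$-th arc has length $\gg\log(2k_i)$; see \cite{Ser85} or \cite[Section 2.3]{Mat26}. In particular $r\ll L$. Call $i$ \emph{good} if $(k_i,\ldots,k_{i+n-1})\in\mathcal B_n$, and \emph{bad} otherwise. By compactness there is an open $U\supset\E$, depending on $n$, such that $i$ is good whenever the $i$-th arc meets $U$. For the orbits to be counted we then have $\sum_{i\text{ bad}}\log(2k_i)\ll\eps L$.

We read the word starting at $i=1$. At a good index we record the block of length $n$ and advance by $n$. At a bad index we record $k_i$ and advance by $1$. We stop after passing $r$. Each record comes from at most $n$ closed orbits.

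Give each block the weight $1/(2\#\mathcal B_n)$ and each single integer $k$ the weight $1/(2k)^2$, and multiply the weights along a record. The individual weights add up to $\frac12+\frac{\pi^2}{24}<1$, so the total weight of all records is $O(1)$. Each of our records has weight at least
\[(2\#\mathcal B_n)^{-1-O(L/n)}e^{-O(\eps L)},\]
with absolute implicit constants. The result follows by choosing $n$ large and $\eps$ small.
\end{proof}

\subsection{Proof of Corollary \ref{cor:count}}
We have shown that $h(\E)=0$ in all three cases. If $\val_u(\gamma)\geq M-\eps/C_U$, then $|\gamma\setminus U|\leq\eps\ell(\gamma)$ by Proposition \ref{prop:E}. Now apply Lemma \ref{lem:count}.\qed

\subsection{Proof of Theorem \ref{thm:Lyapunov}}
Let $u=\Re(f)$. For a segment $\sigma$ let $s(\sigma)$ be the number of Farey edges it crosses, not counting a crossing at its final time. For the closed orbit of a word this is the word length. We repeat Sections \ref{sec:cycle} and \ref{sec:first} with
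\[J^*(\sigma):=I(\sigma)-\Lambda s(\sigma)\]
in place of $J$. It is again non-positive on closed orbits, and we let $\E^*$ be the corresponding extremal set. There are three points to check.

\smallskip
\noindent\emph{Compactness.} An excursion of length $L$ crosses $\gg e^{L/2}$ edges when $L$ is large. So \eqref{eq:excursion} gives the second claim of Lemma \ref{lem:cusp} for $J^*$. In Lemma \ref{lem:closing}, $|s(\sigma_i')-s(\sigma_i)|$ is at most the number of edges passing within $O(\delta)$ of the ends. This is $O_K(1)$, which suffices for Lemma \ref{lem:upper} and \eqref{eq:long}. Hence $\E^*$ is compact.

\smallskip
\noindent\emph{Concentration.} We need, for each $v\notin\E^*$, a neighborhood $W$ with $|\gamma\cap W|\ll_W|J^*(\gamma)|$. If $v$ is not tangent to an edge, we flow it to a vector based off the edges. There closing a segment does not change $s$, and the proof of \eqref{eq:local} applies. If $v$ is tangent to an edge, it points to a cusp. Then every visit to a small $W$ is within bounded time of a long excursion, and we use \eqref{eq:long}. Thus
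\begin{equation}\label{eq:concstar}
|\gamma\setminus U|\leq C_U|J^*(\gamma)|\quad\text{for every open }U\supset\E^*.
\end{equation}
If $I(\gamma)\geq\frac12\Lambda s(\gamma)$, then $\ell(\gamma)\gg s(\gamma)$ by Lemma \ref{lem:cusp}. So \eqref{eq:concstar} cannot hold for $U=\emptyset$, and $\E^*$ is not empty.

\smallskip
\noindent\emph{Exchange.} On an orbit that stays in a fixed compact set, every unit interval of time contains a point at a definite distance from the edges. In the proof of Lemma \ref{lem:exchange} we cut $\gamma_1$ and $\gamma_2$ at such points. By compactness, two sufficiently close geodesics of $\E^*$ cross a common edge in the same direction. Then all four segments $\sigma_{ij}$ cross it, and
\[s(\sigma_{12})+s(\sigma_{21})=s(\sigma_{11})+s(\sigma_{22}).\]
So the word lengths cancel. We obtain $\Delta\geq0$, with $M=0$ in the definition of $\Delta$, for all sufficiently close pairs.

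\smallskip
Proposition \ref{prop:functions} now gives $h(\E^*)=0$. Let $\beta>0$. A word of length $n$ has $\ell\ll n$. By Lemma \ref{lem:count} and \eqref{eq:concstar}, there is $\eps\in(0,\Lambda/2)$ such that only $O(ne^{\beta n})$ words $A$ of length $n$ satisfy $\Re(I_f(A))\geq(\Lambda-\eps)n$. For each of them $\ell(A)\gg n$, so the arc $A([0,\infty])$ of $\mathbb{P}^1(\R)$ has angular length
\[O(1/\mathrm{tr}(A))=O(e^{-c'n}),\]
with $c'>0$ independent of $\beta$. Every $x$ with $\Lambda_f(x)=\Lambda$ lies in such an arc for infinitely many $n$. Hence the set of these $x$ has Hausdorff dimension at most $\beta/c'$. Letting $\beta\to0$ proves the theorem.\qed

\section*{Appendix}

\subsection*{A.1.~Proof of Lemma \ref{lem:sublevel}}
In terms of $x=1/\xi$ we have
\begin{equation}\tag{A.1}\label{eq:Cauchy}
\Theta(\eta_1,\eta_2;\xi)=\frac{(x-\eta_1)(x-\eta_2)}{2(\eta_2-\eta_1)}\Big(C(x)+\overline{C(\bar x)}\Big),\qquad C(x):=\int_{\eta_1}^{\eta_2}\frac{F(\tau)\,d\tau}{(\tau-x)^2}.
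\end{equation}
This extends $\Theta$ holomorphically to the exterior, in the Riemann sphere, of the disc with diameter $[\eta_1,\eta_2]$. The formula is invariant under increasing real affine changes of variable.

Put $r=\eta_3-\eta_1\leq1$ and make the change $\tau=\eta_2+r\tau'$. It replaces $\xi$ by $\xi'=r\xi/(1-\xi\eta_2)$, which lies in $[-\frac23,\frac23]$ and satisfies $d\xi'/d\xi\asymp r$. The point $g(\eta_2+ir)$ is at bounded distance from a geodesic of $\E$ starting at $g(\eta_2)$. So the new chart lies in a fixed compact set modulo $\Gamma$. Dropping the primes, we can assume that
\[\eta_1<\eta_2=0<\eta_3=\eta_1+1\]
and that $g$ lies in a fixed compact subset of $G$. The functions $D$ are then holomorphic and locally uniformly bounded on $|\xi|<1$.

We claim that $\max_{[-2/3,2/3]}|D|$ is bounded below. Granting this, Jensen's formula shows that $D$ has at most a bounded number $m$ of zeros $z_i$ in $|\xi|\leq\frac45$. Harnack's inequality, applied after dividing out these zeros, gives $|D(\xi)|\gg\prod_i|\xi-z_i|$ on $[-\frac23,\frac23]$. So the set where $|D|\leq t$ is covered by $m$ intervals of length $O(t^{1/m})$. Undoing the change of variable proves the lemma.

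Suppose that the claim fails along a sequence. We can assume that the charts and the points $\eta_1,\eta_3$ converge, and we keep the same notation for the limits. One of the two limit intervals has length at least $\frac12$. The two cases are symmetric, so assume it is $[\eta_1,0]$. The functions $F$ converge locally uniformly on $\HH$ and are uniformly bounded on the paths. By dominated convergence, the first terms of $D$ converge to the function $\Theta(\eta_1,0;\cdot)$ of the limit data.

By \eqref{eq:Cauchy}, the second terms are holomorphic in $x$ and locally uniformly bounded outside the closed disc with diameter $[0,1]$. This is true even if $\eta_3\to0$. By Montel's theorem and our assumption, $\Theta(\eta_1,0;\cdot)$ continues holomorphically to this whole region. The region contains the open disc $\mathbb D$ with diameter $(\eta_1,0)$, as well as its open upper boundary arc.

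On the other hand, the integrals $C(x)$ and $\overline{C(\bar x)}$ define holomorphic functions on $\mathbb D$. By the residue theorem, the continuation of $C$ from the exterior across the upper arc is $C(x)\pm2\pi iF'(x)$. It follows from \eqref{eq:Cauchy} that $F'$, and hence $F$, extends holomorphically to $\mathbb D$. But $F$ is constant on each orbit of the lattice $g^{-1}\Gamma g$, and such an orbit accumulates at the center of $\mathbb D$. Hence $F$ is constant, a contradiction. This proves the claim and the lemma.\qed

\end{document}
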